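# Infinite-range magnets set the floor for critical slowing down and quantum tunneling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Lipkin-Meshkov-Glick (LMG) model has the smallest energy gap among all transverse-field Ising ferromagnets of $N$ spins whose coupling matrix is positive semidefinite with row sums at most a given value. The comparison has constant one. It holds for every $N$, in the paramagnetic, critical and tunneling regimes, and in arbitrary longitudinal fields. Without the semidefiniteness condition, we show that every ferromagnet at or below the mean-field threshold has a gap of at least $\omega/[1+(eN)^{1/3}]$, where $\omega$ is the transverse field. The exponent is optimal. These bounds make the quartic critical Hamiltonian a rigorous finite-size bound, and they limit how quickly a symmetry-breaking field can destroy parity and build up an order parameter.

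---

The lowest energy gap of a quantum magnet controls its relaxation, its response to stray fields, and the time needed to prepare its ground state. At a phase transition, finite size alone keeps this gap open. In the ordered phase it becomes the tunnel splitting between states of opposite magnetization. Makhalov *et al.* measured it across both regimes by encoding an LMG model of 16 spins in the electronic spin of dysprosium [1]. They described the critical region by a quartic oscillator, and related the loss of parity to the onset of an order parameter.

The theory behind these observations rests on permutation symmetry. This is true of the $N^{-1/3}$ law for the critical gap [2,3], of the semiclassical splitting [4,5], and of the rigorous analysis of mean-field spectra [6]. For ferromagnets on arbitrary graphs, Lee-Yang theory has recently given a gap proportional to a longitudinal field of fixed sign [7,8], with an optimal constant in Ref. [8]. That bound vanishes at the symmetric point. Longitudinal susceptibilities have been bounded for positive semidefinite couplings, but strictly inside the mean-field paramagnetic region [9]. We know of no earlier sharp finite-size bound on the gap, for general couplings, that extends through the transition. A classical analogue exists at the threshold, where the Curie-Weiss model has the slowest Glauber dynamics under a spectral condition, up to logarithmic factors [10].

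In this Letter, we show that the gap measured in Ref. [1] is the exact minimum over a large family of magnets with no permutation symmetry. The work is analytical, and complete proofs are given in the Supplementary Material.

We set $\hbar=1$ and consider
$$
H=-\frac14\sum_{i,j=1}^N K_{ij}\sigma_{ix}\sigma_{jx}+\frac12\sum_i\omega_i\sigma_{iz}-\frac12\sum_i b_i\sigma_{ix}.\tag{1}
$$
Here $K_{ij}=K_{ji}\ge0$, $\omega_i\ge\omega>0$, and the fields $b_i$ are arbitrary real numbers. The diagonal of $K$ only shifts the energy, so we may choose it freely. We write $\delta=E_1-E_0$ for the gap in the full Hilbert space. At $b=0$ it equals the parity gap, the splitting between the lowest states of opposite parity (Sec. I).

The LMG model of $n$ spins has $K_{ij}=\Lambda/n$ for all $i,j$, with $\omega_i=\omega$ and $b=0$. We denote its parity gap by $\delta_n(\Lambda)$. The coupling of Ref. [1] is $\lambda=\Lambda(n-1)/n$.

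**Theorem 1.** *Let $K$ be positive semidefinite, with $\sum_jK_{ij}\le\Lambda$ for every $i$. Then*
$$
\delta\ge\delta_N(\Lambda).\tag{2}
$$
*More generally, let $K$ be positive semidefinite, with $Kv\le\Lambda v$ componentwise for a vector with all $v_i\ge1$. Then $\delta\ge\delta_n(\Lambda)$ for every integer $n\ge\sum_iv_i^2$.*

The LMG model satisfies the hypothesis, so Eq. (2) cannot be improved for any $N$, $\Lambda$ or $\omega$. For example, Ref. [1] reports $\delta=0.33(1)\,\omega$ at $\lambda=\omega$. To the accuracy with which that experiment realizes the model, this is the smallest gap of any 16-spin magnet satisfying the hypothesis with $\Lambda=16\omega/15$.

Every ferromagnet satisfies the hypothesis for some $\Lambda$. It suffices to subtract the lowest eigenvalue of the zero-diagonal coupling matrix from the diagonal. On a regular graph, $\Lambda$ is then the spectral width of the couplings. The weighted form covers spins coupled unevenly to one bosonic mode, $K_{ij}=g_ig_j$ with $g_i>0$, on taking $v=g/\min_ig_i$ and $\Lambda=|g|^2$.

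The proof follows the effect of a boundary condition through imaginary time. A positive semidefinite interaction acts on the boundary field as a diffusion. We compare two fields that differ along $v$. Their separation diffuses exactly as in the LMG model, it is amplified no faster, and the transverse field damps it at least as strongly.

This two-point comparison with a one-dimensional model follows the strategy of Andrews and Clutterbuck for the fundamental gap of convex domains [11]. The quantity we control is the one in the Ding-Song-Sun inequality [12], which has recently been proved by parabolic maximum principles [13,14]. Those works compare a magnet with itself at zero field. Here we compare it with a different, uniform magnet and retain the finite-size diffusion, which keeps the gap open at and beyond the transition.

We next make the floor explicit. Let $G(\mu)$ be the gap of $-\partial_x^2+x^4-\mu x^2$, and put $\eta=(n+1)\Lambda/(n\omega)$. For every $n$ and $0<\eta<4$,
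$$
\delta_n(\Lambda)\ge\omega\left[\frac{\eta(4-\eta)}{48(n+1)}\right]^{1/3}G(\mu),\qquad
\mu=(\eta-1)\left[\frac{6(n+1)}{\eta(4-\eta)}\right]^{2/3}.\tag{3}
$$
The ratio of the two sides tends to one as $n\to\infty$ at fixed $\mu$. The critical Hamiltonian of Ref. [1], with these finite-size coefficients, therefore bounds the gap of every magnet in Theorem 1. At $\eta=1$, the tabulated value $G(0)\simeq2.739$ [15] gives
$$
\delta\ge1.08\,\omega\,(n+1)^{-1/3}.
$$
For fixed $\Lambda>\omega$, Eq. (2) says that no magnet in the family tunnels more slowly than the uniform one. The known semiclassical result for the latter is [4,5]
$$
\ln\frac{\delta_N}{\omega}\simeq-N\left[\operatorname{arcosh}\frac{\Lambda}{\omega}-\sqrt{1-\frac{\omega^2}{\Lambda^2}}\right].
$$

Making $K$ semidefinite has a cost, since on a regular bipartite graph it doubles the row sums. Our second result avoids this cost up to and including the mean-field threshold. It uses the normalization of Ref. [1], in which $\lambda$ is the total coupling of one spin to the others.

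**Theorem 2.** *Let $\sum_{j\ne i}K_{ij}\le\lambda\le\omega$ for every $i$, with no spectral condition on $K$. Then*
$$
\delta^2\ge\omega(\omega-\lambda)+\frac{\lambda\,(\omega-\delta)_+^2}{eN\delta},\tag{4}
$$
*where $x_+=\max(x,0)$ and $e$ is Euler's number. In particular,*
$$
\delta\ge\frac{\omega}{1+(eN)^{1/3}}.\tag{5}
$$

The first term in Eq. (4) is the squared mean-field gap. The second arises because a soft mode carries large zero-point fluctuations, which a finite number of spins cannot accommodate without saturating. The LMG model at $\lambda=\omega$ shows that the exponent in Eq. (5) is optimal. The asymptotic prefactor $e^{-1/3}\simeq0.72$ is about two thirds of the LMG value $1.087$. At $b=0$, both theorems also bound the parity gap for couplings of either sign, provided the matrix $|K_{ij}|$ satisfies their hypotheses (Sec. I).

We finally turn to symmetry breaking. Take $\omega_i=\omega$, and let $\delta_*$ be the lower bound from Eq. (2) or Eq. (5). Because it holds at all longitudinal fields, it controls the ground state beyond linear response. Let $p_z$ be the mean parity, normalized to $+1$ at $b=0$. Then
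$$
1-p_z\le\frac{\omega\sum_ib_i^2}{2\delta_*^3},\qquad
\frac1N\Big|\sum_i\langle\sigma_{ix}\rangle\Big|\le\frac{\omega|\omega_x|}{\delta_*^2},\tag{6}
$$
where the second bound refers to a uniform field $b_i=\omega_x$. Under the hypothesis of Theorem 2, parity thus survives any uniform field $|\omega_x|\ll\omega/N$. The order parameter is at most of order $N^{2/3}|\omega_x|/\omega$, whatever the interaction graph.

In conclusion, the finite-size gap of the LMG model is an exact lower bound for ferromagnets with semidefinite couplings. Its critical exponent is the worst possible for all ferromagnets at the mean-field threshold. We have not shown that Eq. (2) survives when semidefiniteness is dropped and only the off-diagonal row sums are fixed, and this remains a natural open question.

---

# Supplementary Material

## I. Imaginary-time representation

We use the eigenbasis $|s\rangle$, $s\in\{\pm1\}^N$, of the operators $\sigma_{ix}$. We choose phases so that $X_i=-\sigma_{iz}$ flips $s_i$ with matrix element $1$. By the Perron-Frobenius theorem, the ground state is unique and $\psi_0(s)>0$. For $h\in\mathbb R^N$, let $|h\rangle=\sum_se^{h\cdot s}|s\rangle$. These vectors span the Hilbert space.

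The Trotter formula with step $\tau$ represents imaginary-time evolution from $|h=0\rangle$ by a layered classical ferromagnet. We start with one layer of free spins and repeat three moves, in which $s$ denotes the last layer:

- **(a)** multiply the weight by $\exp(\tau\,s\cdot Ks/4)$;
- **(b)** multiply the weight by $\exp(\tau\,b\cdot s/2)$;
- **(c)** append a layer $s'$ with weight $\prod_i(1+\theta_is_is_i')$, where $\theta_i=e^{-\tau\omega_i}$.

We write $\langle\cdot\rangle_h$ for the average with an extra weight $e^{h\cdot s}$ on the last layer.

We use four known inequalities for finite Ising models with ferromagnetic pair couplings. Below, $s_A=\prod_{i\in A}s_i$.

- **FKG** [16]. In arbitrary fields, increasing functions are positively correlated. Their averages therefore increase with every field.
- **Griffiths** [17]. In nonnegative fields, $\langle s_As_B\rangle\ge\langle s_A\rangle\langle s_B\rangle$, so $\langle s_A\rangle$ increases with every coupling. At zero field, changing the signs of some couplings cannot increase $|\langle s_A\rangle|$.
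- **Newman** [18]. At zero field, $\langle s_os_A\rangle\le\sum_{j\in A}\langle s_os_j\rangle\langle s_{A\setminus j}\rangle$ for $|A|$ odd and $o\notin A$.
- **Ding-Song-Sun** [12]. For any total field $g$ and any field $h\ge0$, one has $\langle s_o\rangle_{g+h}-\langle s_o\rangle_{g-h}\le2\langle s_o\rangle_h$. The right side has no field other than $h$.

For a function $\phi(s)$, viewed as a diagonal operator, define
$$
f_\phi(t,h)=\frac{\langle h|e^{-tH}\phi|\psi_0\rangle}{\langle h|e^{-tH}|\psi_0\rangle},
$$
and write $f_k$ when $\phi=s_k$. This is the limit of $\langle\phi\rangle_h$ for a layer at time $t$ before the last one. We first let $\tau\to0$, then send the initial time to $-\infty$. All the inequalities above pass to this limit.

**Lemma 1.** *Let $v$ have positive entries. Suppose that for each $k$, $g\in\mathbb R^N$ and $r\ge0$,*
$$
f_k(t,g+rv)-f_k(t,g-rv)=O(e^{-\kappa t})\quad\text{as }t\to\infty .
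$$
*Then $\delta\ge\kappa$.*

*Proof.* Take $\phi=\psi_1/\psi_0$, where $\psi_1$ is a real first excited state. Then
$$
f_\phi(t,h)=e^{-\delta t}\,\frac{\langle h|\psi_1\rangle}{\langle h|\psi_0\rangle}.
$$
The ratio is not constant, because the vectors $|h\rangle$ span. Any two points have a common upper bound, so the ratio takes different values at some pair $x\ge y$.

Choose $C$ such that both $C\sum_ks_k\pm\phi$ are increasing, and choose $r$ such that $x\le y+2rv$. FKG gives
$$
|f_\phi(t,x)-f_\phi(t,y)|\le C\sum_k[f_k(t,y+2rv)-f_k(t,y)]=O(e^{-\kappa t}).
$$
The left side is a positive multiple of $e^{-\delta t}$. ∎

At $b=0$, the state $\sigma_{kx}\psi_0$ has parity opposite to that of $\psi_0$. Hence $f_k$ decays at least at the rate of the parity gap, and Lemma 1 shows that this gap equals $\delta$.

For couplings of either sign at $b=0$, the ground state is still positive. The lowest odd state is therefore $\phi\psi_0$, with $\phi$ a combination of monomials $s_A$ of odd degree. By Griffiths, the imaginary-time correlations of these monomials are bounded in modulus by those of the model with couplings $|K_{ij}|$. The parity gap is thus at least the gap of that ferromagnet.

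## II. Comparison with the uniform magnet

We prove the weighted form of Theorem 1. Equation (2) is the case $v=\mathbf 1$, $n=N$.

Increasing the diagonal of $K$, we may assume $Kv=\Lambda v$. Since $K$ is positive semidefinite and $|v|^2\le n$, the matrix
$$
K'=K-\frac\Lambda n\,vv^{\mathsf T}\tag{S1}
$$
is positive semidefinite.

We build the layered model of $H$ and that of the $n$-spin LMG model side by side. Bars denote LMG quantities in the uniform boundary field $h=r\mathbf 1$. Let $q(h)$ be the mean of the spin at site $k$ in any given layer. Let $\bar q(r)$ be the mean of an LMG spin in the same layer. For the last layer we write $m_k(h)$ and $\bar m(r)$.

**Lemma 2.** *After every move, for all layers, sites $k$, fields $g\in\mathbb R^N$ and $r\ge0$,*
$$
D(g,r):=\tfrac12\big[q(g+rv)-q(g-rv)\big]\le v_k\,\bar q(r).\tag{S2}
$$

By FKG, Eq. (S2) implies $q(x)-q(y)\le2v_k\bar q(r)$ whenever $x-y\le2rv$.

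We also need an elementary fact. Let $F$ be odd, with $F'>0$ decreasing on $[0,\infty)$. Then
$$
F(x)-F(y)\le2F\!\left(\frac{x-y}2\right)\ \ (x\ge y),\qquad F(cr)\le cF(r)\ \ (c\ge1,\ r\ge0).\tag{S3}
$$
This applies to $\tanh$. It also applies to $T_\theta(x)=\operatorname{artanh}(\theta\tanh x)$, whose derivative is $\theta/[1+(1-\theta^2)\sinh^2x]$.

*Proof of Lemma 2.* For the first layer, Eq. (S2) follows from Eq. (S3) with $F=\tanh$. Move (b) only shifts $g$. It remains to treat moves (a) and (c). Throughout, $x=g+rv$ and $y=g-rv$.

**Move (a).** Insert the weight $\exp(u\,s\cdot Ks/4)$ continuously, for $0\le u\le\tau$. Differentiation gives
$$
\partial_uq=\tfrac14\sum_{ij}K_{ij}\partial_i\partial_jq+\tfrac12\nabla q\cdot Km,\qquad
\partial_u\bar q=\frac{\Lambda}{4n}\bar q''+\frac\Lambda2\bar m\,\bar q'.\tag{S4}
$$
Put $m_\pm=\frac12[m(x)\pm m(y)]$ and $\xi=\frac12[\nabla q(x)+\nabla q(y)]$. The components of $\nabla q$ are covariances of two spins, so FKG gives $0\le\xi_i\le1$. We also have
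$$
\partial_rD=v\cdot\xi,\qquad\partial_r^2D=(v\cdot\nabla_g)^2D.
$$
Equations (S1) and (S4) therefore give
$$
\partial_uD=\tfrac14\sum_{ij}K'_{ij}\partial_{g_i}\partial_{g_j}D+\frac\Lambda{4n}\partial_r^2D+\tfrac12(Km_+)\cdot\nabla_gD+\tfrac12\,\xi\cdot Km_-.\tag{S5}
$$

Let $\varepsilon(u)$ be the supremum of $D/v_k-\bar q$ over all layers, sites, $g$ and $r\ge0$. It is nonnegative, as the value $r=0$ shows. It is continuous, because the $u$-derivatives are uniformly bounded. By the induction hypothesis, $\varepsilon(0)=0$.

By definition, $m_-\le(\bar m+\varepsilon)v$. Since $K$ and $\xi$ have nonnegative entries,
$$
\xi\cdot Km_-\le\Lambda(\bar m+\varepsilon)\,\partial_rD.
$$
Define
$$
\mathcal L=\tfrac14\sum_{ij}K'_{ij}\partial_{g_i}\partial_{g_j}+\frac\Lambda{4n}\partial_r^2+\tfrac12(Km_+)\cdot\nabla_g+\frac\Lambda2\bar m\,\partial_r .
$$
Then $\partial_u\bar q=\mathcal L\bar q$. The bounded function $\Phi=D/v_k-\bar q$ satisfies
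$$
(\partial_u-\mathcal L)\Phi\le C\varepsilon(u),\qquad C=\frac\Lambda2\sum_iv_i .
$$

For $\zeta>0$, set
$$
\Psi=\Phi-C\int_0^u\varepsilon(u')\,du'-\zeta e^{C'u}(1+|g|^2+r^2).
$$
The coefficients of $\mathcal L$ are bounded, so $(\partial_u-\mathcal L)\Psi<0$ when $C'$ is large enough. Moreover, $\Psi<0$ at $u=0$, on $r=0$, and outside a compact set. At a first zero of $\Psi$ we would have $\partial_u\Psi\ge0$ and, because $K'$ is positive semidefinite, $\mathcal L\Psi\le0$. This is a contradiction, so $\Psi<0$ everywhere.

Letting $\zeta\to0$ gives $\varepsilon(u)\le C\int_0^u\varepsilon$. By Gronwall's inequality, $\varepsilon=0$.

**Move (c), old layers.** Write $\theta=e^{-\tau\omega}\ge\theta_i$, $T=T_\theta$ and $\rho=T(r)$. Summing over the new layer replaces the field $h$ by the field $\hat h_i=T_{\theta_i}(h_i)$ on the previous layer. Thus $q^{\rm new}(h)=q(\hat h)$ and $\bar q^{\rm new}(r)=\bar q(\rho)$. Equation (S3) gives
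$$
\hat x_i-\hat y_i\le2T_{\theta_i}(rv_i)\le2v_i\rho.\tag{S6}
$$
Hence Eq. (S2) is preserved for all old layers.

**Move (c), new layer.** Before the move, write $m_k(h)=\tanh[h_k+\beta_k(h)]$. The cavity field $\beta_k$ does not depend on $h_k$, and by FKG it increases with the other components. After the move,
$$
m_k^{\rm new}(h)=\tanh\big[h_k+T_{\theta_k}(\beta_k(\hat h))\big].
$$
Put $\gamma=\frac12[\beta_k(\hat x)-\beta_k(\hat y)]\ge0$. Let $\bar\gamma$ be the LMG cavity field at $\rho\mathbf 1$. It is nonnegative by FKG and spin-flip symmetry. Two applications of Eq. (S3) give
$$
\tfrac12\big[m_k^{\rm new}(x)-m_k^{\rm new}(y)\big]\le\tanh[rv_k+T(\gamma)].
$$
It therefore suffices to prove, for $r>0$, that
$$
\tanh[rv_k+T(\gamma)]\le v_k\tanh[r+T(\bar\gamma)]=v_k\,\bar m^{\rm new}(r).\tag{S7}
$$
If $\gamma\le\bar\gamma$, this follows from Eq. (S3). Suppose that $\gamma>\bar\gamma$.

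Change the $k$th entries of $\hat x$ and $\hat y$ so that the total fields $h_k+\beta_k$ equal $\pm[T(rv_k)+\gamma]$. The new entries differ by $2T(rv_k)\le2v_k\rho$. By Eq. (S6), the induction hypothesis applies to this pair of points and gives
$$
\tanh[T(rv_k)+\gamma]\le v_k\tanh(\rho+\bar\gamma).\tag{S8}
$$
For $z>0$, the addition formula for $\tanh$ yields
$$
\tanh[z+T(\gamma)]=\theta\tanh[T(z)+\gamma]+\frac{1-\theta^2}{\coth z+\theta\tanh\gamma}.\tag{S9}
$$
Take $z=rv_k$. Equation (S8) bounds the first term. For the second, we use
$$
\coth(rv_k)+\theta\tanh\gamma\ge\frac{\coth r+\theta\tanh\bar\gamma}{v_k}.
$$
Each term is thus at most $v_k$ times the corresponding term of Eq. (S9) at $(r,\bar\gamma)$. This proves Eq. (S7). ∎

In the Trotter limit, Lemma 2 gives
$$
0\le f_k(t,g+rv)-f_k(t,g-rv)\le2v_k\bar f(t,r).
$$
By parity, $\bar f(t,r)=O(e^{-\delta_n(\Lambda)t})$. Lemma 1 now proves Theorem 1.

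## III. Gap at the mean-field threshold

We first reduce Theorem 2 to a simpler case. The Ding-Song-Sun and Griffiths inequalities bound $f_k(t,g+r\mathbf 1)-f_k(t,g-r\mathbf 1)$ by twice the value of $f_k(t,r\mathbf 1)$ in the model with $b=0$ and $\omega_i=\omega$. By Lemma 1, that model has the smaller gap. The right side of Eq. (4) is nonincreasing in $\delta$, so it suffices to treat that model.

We may also assume that the coupling graph is connected. Otherwise $\delta$ is the gap of one component, and Eq. (4) for fewer spins is stronger. We set $K_{ii}=0$.

Write $\sigma_j=\sigma_{jx}=c_j+c_j^\dagger$ and $X_j=1-2\nu_j$, where $\nu_j=c_j^\dagger c_j$. Let $|\emptyset\rangle$ be the state with all $\nu_j=0$, which is proportional to $|h=0\rangle$. In the basis $|A\rangle=\prod_{j\in A}\sigma_j|\emptyset\rangle$, the matrix $e^{-tH}$ has nonnegative entries and is irreducible in each parity sector.

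The normalized states $\psi_0(A)$ and $\psi_1(A)$ are therefore positive on even and odd sets, respectively, and each is the unique lowest state of its sector. Define
$$
a_j=\langle\psi_1|\sigma_j|\psi_0\rangle>0,\qquad a=\max_ja_j.
$$

**Lemma 3.** *For $l\ne j$, $t\ge0$ and $|A|$ odd,*
$$
\langle\psi_1|X_j\sigma_l|\psi_0\rangle\le\langle\psi_0|X_j|\psi_0\rangle\,a_l,\tag{S10}
$$
$$
\langle\emptyset|e^{-t(H-E_0)}\sigma_j|\psi_1\rangle\le\psi_0(\emptyset)\,a_j,\tag{S11}
$$
$$
\psi_0(\emptyset)\,\psi_1(A)\le\sum_{j\in A}\psi_1(\{j\})\,\psi_0(A\setminus j).\tag{S12}
$$

*Proof.* In each case we insert a spin $s_o$ at site $k$, at a large time distance $t'$, and use
$$
e^{\delta t'}e^{-t'(H-E_0)}\sigma_k\psi_0\to a_k\psi_1 .
$$

Inserting $X_j$ on a bond between two layers multiplies the weight by
$$
\frac{1-\theta s_js_j'}{1+\theta s_js_j'}=\frac{1+\theta^2-2\theta s_js_j'}{1-\theta^2}.
$$
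This is a decreasing affine function of $s_js_j'$. Griffiths' inequality gives $\langle X_js_ls_o\rangle\le\langle X_j\rangle\langle s_ls_o\rangle$, and Eq. (S10) follows.

Next place $s_j$ at time $t$ before the last layer. Adding layers adds ferromagnetic bonds, so $\langle s_js_o\rangle$ increases with $t$. Comparison with $t=\infty$ gives Eq. (S11).

Finally, for a set $B$ in the last layer, $\langle s_B\rangle=\psi_0(B)/\psi_0(\emptyset)$. Newman's inequality with $A$ in that layer becomes Eq. (S12). ∎

The equations of motion are
$$
[\sigma_j,H]=\omega(c_j-c_j^\dagger),\qquad
[[\sigma_j,H],H]=\omega^2\sigma_j-\omega X_j\sum_lK_{jl}\sigma_l.\tag{S13}
$$
Taking the first between $\psi_1$ and $\psi_0$ gives
$$
\langle\psi_1|c_j|\psi_0\rangle=\frac{a_j}2\Big(1-\frac\delta\omega\Big),\qquad
\langle\psi_1|c_j^\dagger|\psi_0\rangle=\frac{a_j}2\Big(1+\frac\delta\omega\Big).\tag{S14}
$$
Both matrix elements are nonnegative, so $\delta\le\omega$.

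**A large amplitude raises the gap.** Choose $j$ with $a_j=a$, and take the second identity in Eq. (S13) between $\psi_1$ and $\psi_0$. We use Eq. (S10), together with $\langle X_j\rangle\ge0$ and $\sum_lK_{jl}a_l\le\lambda a$. This gives
$$
\delta^2\ge\omega^2-\omega\lambda\langle X_j\rangle=\omega(\omega-\lambda)+2\omega\lambda\langle\nu_j\rangle .
$$
Now $\langle\nu_j\rangle=\|c_j\psi_0\|^2\ge\langle\psi_1|c_j|\psi_0\rangle^2$. By Eq. (S14),
$$
\delta^2\ge\omega(\omega-\lambda)+\frac{\lambda(\omega-\delta)^2}{2\omega}\,a^2.\tag{S15}
$$

**A small gap forces a large amplitude.** Define
$$
W(t)=\sum_j\langle\emptyset|e^{-tH}\sigma_je^{tH}|\psi_1\rangle .
$$
Each term is nonnegative. We have $W(0)=\sum_j\psi_1(\{j\})$, and Eq. (S13) gives $W'(0)=\omega W(0)$.

In the second derivative, write $X_j=1-2\nu_j$. The terms containing $\nu_j\sigma_l$ are nonnegative in the basis $|A\rangle$. Dropping them gives $W''\ge\omega(\omega-\lambda)W\ge0$, and hence $W(t)\ge(1+\omega t)W(0)$.

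On the other hand, Eq. (S11) gives $W(t)\le e^{\delta t}Na\,\psi_0(\emptyset)$. At $t=1/\delta$, these two bounds imply
$$
\Big(1+\frac\omega\delta\Big)W(0)\le eNa\,\psi_0(\emptyset).\tag{S16}
$$
Now multiply Eq. (S12) by $\psi_1(A)$ and sum over $A$. With Eq. (S14), we find
$$
\psi_0(\emptyset)\le\sum_j\psi_1(\{j\})\langle\psi_1|c_j^\dagger|\psi_0\rangle\le\frac a2\Big(1+\frac\delta\omega\Big)W(0).\tag{S17}
$$
Equations (S16) and (S17) yield
$$
a^2\ge\frac{2\omega}{eN\delta}.
$$
Inserting this into Eq. (S15) proves Eq. (4).

The hypothesis of Theorem 2 always allows the choice $\lambda=\omega$. For $z=\delta/\omega\le1$, Eq. (4) then reads $eNz^3\ge(1-z)^2\ge(1-z)^3$, which gives Eq. (5). For $z>1$, Eq. (5) is immediate.

## IV. Quartic-oscillator bound

We use the known mapping of the LMG model onto a Schrödinger operator [19]. For a permutation-symmetric state $\psi$, let $F(r)=\langle r\mathbf 1|\psi\rangle$. The Hamiltonian acts as
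$$
F\mapsto-\alpha F''+\frac\omega2\sinh(2r)F'-\frac{n\omega}2\cosh(2r)F,\qquad\alpha=\frac\Lambda{4n}.
$$
The substitution $F=\exp[(n\omega/2\Lambda)\cosh2r]\,y$ turns this into $-\alpha\partial_r^2+V$, where
$$
V(r)=B\left[\tfrac14\sinh^22r-\frac\eta2\cosh2r\right],\qquad B=\frac{n\omega^2}\Lambda .
$$

By Perron-Frobenius, the lowest even and odd LMG states are symmetric and have nonnegative coefficients in the basis $|A\rangle$. Since $\langle r\mathbf 1|A\rangle\propto\cosh^{n-|A|}r\,\sinh^{|A|}r$, they give square-integrable eigenfunctions with zero and one node, respectively. Thus $\delta_n(\Lambda)$ is exactly the gap of $-\alpha\partial_r^2+V$.

For $k\ge1$, the coefficient of $r^{2k}$ in $V$ is $B\,4^k(4^k-4\eta)/[8(2k)!]$. For $0<\eta<4$, it follows that
$$
V=V(0)-B(\eta-1)r^2+\frac{B(4-\eta)}3r^4+U(r),
$$
where $U\ge0$ is even and increases with $|r|$.

Adding such a term cannot reduce the gap. We recall the argument, which is due to Ashbaugh and Benguria [20]. Take any even potential on $[-R,R]$ with Dirichlet conditions. Let $y_0,y_1$ be the two lowest normalized eigenfunctions, positive on $(0,R)$.

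The Wronskian $y_1'y_0-y_1y_0'$ decreases on $(0,R)$ and vanishes at $R$, so $y_1/y_0$ increases there. Hence $y_1^2-y_0^2$ changes sign once on $(0,R)$, from negative to positive, and it has zero integral. This gives $\int U(y_1^2-y_0^2)\,dr\ge0$. By the Hellmann-Feynman theorem, the gap does not decrease as $U$ is switched on. We then let $R\to\infty$.

Rescaling the remaining quartic operator gives Eq. (3). As $n\to\infty$ with $\mu$ convergent, the rescaled $U$ is nonnegative and tends to zero locally uniformly. The min-max principle, with compactly supported trial functions, then shows that the two lowest rescaled eigenvalues converge to those of the quartic operator. Equation (3) is therefore asymptotically exact. The case $\lambda=\omega$ has $\eta=(n+1)/(n-1)$ and $\mu\to0$, so that
$$
\delta_n\sim\omega\,G(0)\,(16n)^{-1/3}\simeq1.087\,\omega\,n^{-1/3}.
$$

## V. Parity loss and order parameter

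Let $Q=-\frac12\sum_ib_i\sigma_{ix}$. Let $\psi(u)$ be the positive normalized ground state of $H_{b=0}+uQ$, for $-1\le u\le1$. The gap is at least $\delta_*$ along the whole path. In the eigenbasis at each $u$, the oscillator-strength sum rule gives
$$
\sum_{l\ge1}(E_l-E_0)|Q_{l0}|^2=\tfrac12\langle[Q,[H,Q]]\rangle=\frac\omega4\sum_ib_i^2\langle X_i\rangle\le\frac\omega4\sum_ib_i^2 .
$$
The standard formulas for the derivative of a nondegenerate ground state then yield
$$
\|\partial_u\psi\|^2=\sum_{l\ge1}\frac{|Q_{l0}|^2}{(E_l-E_0)^2}\le\frac{\omega\sum_ib_i^2}{4\delta_*^3},\qquad
|\partial_u\langle Q\rangle|=2\sum_{l\ge1}\frac{|Q_{l0}|^2}{E_l-E_0}\le\frac{\omega\sum_ib_i^2}{2\delta_*^2}.
$$

The parity operator $\prod_iX_i$ maps $\psi(u)$ to $\psi(-u)$. Therefore
$$
1-p_z=\tfrac12\|\psi(1)-\psi(-1)\|^2 .
$$
Integrating the first estimate over $[-1,1]$ gives the first bound in Eq. (6). Integrating the second from $u=0$, where $\langle Q\rangle=0$, and setting $b_i=\omega_x$ gives the other.
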